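\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks[2]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathcal D}
\newcommand{\KK}{\mathcal K}
\newcommand{\tk}{\tilde\kappa}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}

\title[Navier-Stokes with random data at the endpoint]{Almost sure global weak solutions of the Navier-Stokes equations at the endpoint $H^{-1}$: a sharp logarithmic threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 2d and 3d periodic Navier-Stokes equations with randomized initial data. Suppose that the $j$-th dyadic block of the datum has $H^{-1}$ norm at most $c/\sqrt j$ for large $j$. If $c$ is small, then almost surely the solutions with Fourier truncated data converge to a global weak solution (along a subsequence in 3d), and in 2d this solution is unique in a natural class. This covers all of $H^{-\alpha}$ for $\alpha<1$, and also data outside $H^{-1}$ and $BMO^{-1}$. The condition is optimal up to the value of $c$: for large $c$ we construct a datum in $H^{-1}$ whose approximate solutions almost surely diverge at every positive time.
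\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{NS}
\left\{\begin{array}{l}
\partial_t u=\Delta u-\PP\nabla\cdot(u\otimes u),\qquad x\in\T^d,\ t>0,\\
\nabla\cdot u=0,\\
u(0)=f,
\end{array}\right.
\end{equation}
where $d\in\{2,3\}$ and $\PP$ is the Leray projection. The equations are invariant under $u\mapsto\lambda u(\lambda^2t,\lambda x)$, and the critical spaces for this scaling include
$$\dot H^{\frac d2-1}\subset L^d\subset BMO^{-1}\subset\dot B^{-1}_{\infty,\infty}.$$

There are two classical ways to solve \eqref{NS}. For $f\in L^2$ the energy inequality makes approximate solutions compact, and their limits are the global weak solutions of Leray and Hopf; see \cite{CF}. For small $f$ in a critical space one solves the integral equation by iteration. Koch and Tataru \cite{KT} did this in $BMO^{-1}$, while Bourgain and Pavlovi\'c \cite{BP} proved ill-posedness in $\dot B^{-1}_{\infty,\infty}$. Neither method applies to a general $f\in H^{-\alpha}$ with $\alpha>0$.

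Following the work of Bourgain \cite{Bou} and of Burq and Tzvetkov \cite{BT} on dispersive equations, Nahmod, Pavlovi\'c and Staffilani \cite{NPS} multiplied the Fourier coefficients of $f\in H^{-\alpha}$ by independent random variables. For $\alpha<\frac12$ in 2d and $\alpha<\frac14$ in 3d they almost surely obtained, as a limit of approximate solutions, a global weak solution $e^{t\Delta}f^\omega+w$ with $w$ in the energy class, and in 2d they proved its uniqueness. Wang and Wang \cite{WW} reached $\alpha\le\frac12$ in 3d. Local solutions for $\alpha<1$ are due to Deng and Cui \cite{DC}, and global weak solutions for $\alpha<1$ to Du and Zhang \cite{DZ}; see also Lin and Wang \cite{LW}. To our knowledge $\alpha<1$ is the best known range. It is the range in which $f^\omega$ is almost surely sub-critical in the H\"older scale. For nonlinear heat equations with Gaussian data, the sub-critical regime is treated in \cite{CM} and norm inflation in \cite{Ch}.

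There is also a recent deterministic theory of non-perturbative solutions. Solutions that are smooth for $t>0$ need not be determined by their data \cite{CP,CDP}. Cheskidov and Hou \cite{CH} characterize the data that admit a weak solution in their sense, and show that such data have global solutions that are smooth for $t>0$. Our concern, as in \cite{NPS}, is the solution that is a perturbation of the heat flow and is selected by approximating the datum.

In this paper we find where the random data theory ends. The relevant quantity is
$$\KK(f)=\limsup_{j\to\infty}\ \sqrt j\,\|\Delta_jf\|_{H^{-1}},$$
where $\Delta_j$ projects onto the frequencies $2^{j-1}\le|n|<2^j$. It vanishes on $H^{-\alpha}$ for every $\alpha<1$. We prove almost sure global existence, convergence of approximations and 2d uniqueness when $\KK(f)$ is small. We then construct $f\in H^{-1}$ with $\KK(f)<\infty$ whose approximate solutions almost surely diverge at all positive times. So the expected endpoint statement for $\alpha=1$ is false, and the correction needed is exactly half a power of the logarithm. We do not determine the best constant, and the divergence result does not exclude weak solutions obtained by other means.

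The ideas are as follows. For small $\KK(f)$ the heat flow $g=e^{t\Delta}f^\omega$ may fail to be square integrable in space-time, so \cite{KT} does not apply. However, its Koch-Tataru norm is small on each time interval $(\tau^2,\tau)$. The second Picard iterate gains a power of $\log(1/\tau)$, and we propagate this gain in order to sum over the intervals.

The counterexample uses an inverse cascade in which each scale squares the amplitude of the previous one. This mechanism is due to Palasek \cite{Pa}, who used it for deterministic norm growth in 3d, and its single step goes back to \cite{BP}. Here it has to survive randomization. We take about $L$ modes whose stream functions have amplitude about $1/L$, so that the $H^{-1}$ norm is about $L^{-1/2}$. The frequencies are lacunary, so whatever the signs are, the modes add up coherently on a set of measure $e^{-CL}$. On that set $\log_2L$ squarings produce an amplitude $e^{C'L}$ with $C'\gg C$. The sharp threshold comes from running the whole cascade below frequency $e^{O(L)}$.

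\subsection{Organization of the paper}
Section \ref{s2} contains the notation and the main results. In Section \ref{s3} we estimate the randomized heat flow and its second iterate, and in Section \ref{s4} the other terms of the difference equation. Sections \ref{s5} and \ref{s6} treat existence and uniqueness. In Section \ref{s7} we prove a deterministic result on inverse cascades, which we apply to random data in Section \ref{s8}. The main theorems are deduced in Section \ref{s9}.

\section{Notation and the statement of the main results}\label{s2}

\subsection{Notation}
\begin{itemize}
\item The torus $\T^d=(\R/2\pi\Z)^d$ carries normalized measure. Velocity fields are real, divergence free and of mean zero. We put $\|f\|_{H^s}^2=\sum|n|^{2s}|\hat f(n)|^2$ and $\|f\|_A=\sum|\hat f(n)|$. The projection onto $|n|\le N$ is $\Pi_N$.
\item For a tensor field $F$ we write $\DD F(t)=-\int_0^te^{(t-s)\Delta}\PP\nabla\cdot F(s)\,ds$.
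\item Let $\ell(t)=\log(1/t)$. Regarding $v$ as a periodic function on $\R^d$, we set
$$E_\rho(v;I)=\sup_y\Big(\int_I\fint_{B(y,\sqrt\rho)}|v|^2\,dx\,dt\Big)^{1/2},\qquad E_\rho(v;\tau)=E_\rho(v;(0,\tau)).$$
A covering argument gives $E_{\rho'}\lesssim E_\rho$ for $\rho'\ge\rho/2$. For $T\le\frac14$ we define
\begin{align*}
\|v\|_{G_T}&=\sup_{t\le T}\sqrt t\,\|v(t)\|_{L^\infty}+\sup_{\tau\le T}E_\tau(v;(\tau^2,\tau)),\\
\|v\|_{Z_T}&=\sup_{t\le T}\sqrt t\,\|v(t)\|_{L^\infty}+\sup_{\tau\le\rho\le T}\Big(\frac{\ell(\tau)}{\ell(\rho)}\Big)^{1/4}E_\rho(v;\tau).
\end{align*}
Then $\|v\|_{G_T}\le\|v\|_{Z_T}$, and the norm of \cite{KT} lies between the two.
\end{itemize}

\subsection{The randomization setup}
Let $\Z^d_+$ contain one element of each pair $\pm n\ne0$. Let $(\xi_n)_{n\in\Z^d_+}$ be independent real random variables of mean zero on $(\Omega,\mathbf P)$, with
\begin{equation}\label{subg}
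\mathbf Ee^{\gamma\xi_n}\le e^{c_0\gamma^2}\qquad\text{for all }\gamma\in\R.
\end{equation}
For the negative results we also assume that
\begin{equation}\label{nd}
\mathbf P(|\xi_n|\le s)\le c_1s\qquad\text{for all }s>0.
\end{equation}
Gaussian and Bernoulli variables satisfy both conditions. Implicit constants may depend on $c_0$ and, where \eqref{nd} is assumed, on $c_1$. We put $\xi_{-n}=\xi_n$, so that the diagonal randomization of \cite{NPS},
$$f^\omega=\sum_{n\neq0}\xi_n(\omega)\hat f(n)e^{in\cdot x},$$
is real. If $f\in H^{-\alpha}$, then $f^\omega\in H^{-\alpha}$ almost surely. We will use the following moment bounds, the second of which is of Hanson-Wright type.

\begin{lemma}\label{moments}
Let $p\ge2$, and let $s_n$, $s_{nn'}$ be finitely many vectors in a Hilbert space, with $s_{nn}=0$ and $\|s_{nn'}\|\le\mu_{nn'}$. Then
\begin{align}
\Big\|\sum\xi_ns_n\Big\|_{L^p(\Omega)}&\lesssim\Big(\sum\|s_n\|^2\Big)^{1/2}+\sqrt p\sup_{\|a\|_{\ell^2}\le1}\Big\|\sum a_ns_n\Big\|,\label{m1}\\
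\Big\|\sum\xi_n\xi_{n'}s_{nn'}\Big\|_{L^p(\Omega)}&\lesssim\sqrt p\,\|\mu\|_{HS}+p\,\|\mu\|_{op}.\label{m2}
\end{align}
\end{lemma}

\begin{proof}
Let $\mathcal N$ be a seminorm and $\gamma$ a standard Gaussian vector. Symmetrization, the comparison principle and Gaussian concentration \cite[Lemmas 6.3, 4.6 and 3.1]{LT} give
\begin{equation}\label{m0}
\|\mathcal N(\xi)\|_{L^p}\lesssim\|\mathcal N(\gamma)\|_{L^p}\lesssim\|\mathcal N(\gamma)\|_{L^2}+\sqrt p\sup_{\|a\|_{\ell^2}\le1}\mathcal N(a).
\end{equation}
This implies \eqref{m1}. By the decoupling inequality \cite[Theorem 3.1.1]{PG}, in \eqref{m2} we may replace $\xi_{n'}$ by an independent copy $\xi'_{n'}$. Then \eqref{m1} gives the bound $\sqrt p\,\|\mathcal N(\xi')\|_{L^p}$, where $\mathcal N(a)^2=\sum_n\|\sum_{n'}a_{n'}s_{nn'}\|^2$. Since $\|\mathcal N(\gamma)\|_{L^2}\le\|\mu\|_{HS}$ and $\mathcal N(a)\le\|\mu\|_{op}\|a\|_{\ell^2}$, we conclude by \eqref{m0}.
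\end{proof}

\subsection{Main results}
We use the notion of solution from \cite{NPS}.

\begin{definition}\label{weak}
A global weak solution of \eqref{NS} with datum $f\in H^{-\alpha}$ is a field
$$u\in L^\infty_{loc}((0,\infty);L^2)\cap L^2_{loc}((0,\infty);H^1),\qquad\partial_tu\in L^1_{loc}((0,\infty);H^{-1}),$$
that satisfies the equation in $H^{-1}$ for a.e. $t$, is weakly continuous from $[0,\infty)$ to $H^{-\alpha}$, and has $u(0)=f$.
\end{definition}

Throughout, $u_N$ denotes any Leray-Hopf solution with datum $\Pi_Nf^\omega$. By weak-strong uniqueness it agrees with the classical solution as long as the latter exists, hence for all time if $d=2$.

\begin{theorem}[Existence in 2D and 3D]\label{T1}
There is $c_*>0$, depending only on $c_0$, with the following property. Let $\alpha>0$ and $f\in H^{-\alpha}(\T^d)$ with $\KK(f)<c_*$. Then almost surely:
\begin{enumerate}
\item[(a)] $\sup_N\|u_N(t)\|_{L^2}<\infty$ for all $t>0$. A subsequence of $(u_N)$ converges in $L^2_{loc}((0,\infty)\times\T^d)$ to a global weak solution with datum $f^\omega$, of the form
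$$u=e^{t\Delta}f^\omega+w,\qquad w\in L^\infty((0,\infty);H^{-1})\cap L^2((0,\infty);L^2).$$
\item[(b)] For some $T_0(\omega)>0$ the whole sequence converges in $C^\infty_{loc}((0,T_0]\times\T^d)$.
\item[(c)] If $\alpha\le\frac12$, then $w\in L^\infty((0,\infty);L^2)\cap L^2((0,\infty);H^1)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Uniqueness in 2D]\label{T2}
Let $d=2$ in Theorem \ref{T1}. Almost surely $u_N(t)\to u(t)$ in $L^2$ for every $t>0$, and $u$ is the only global weak solution with datum $f^\omega$ that can be written, for some $T>0$, as
$$u=e^{t\Delta}f^\omega+w+w',\qquad\|w\|_{Z_T}\le\eta_*,\quad w'\in L^4((0,T)\times\T^2).$$
Here $\eta_*>0$ is an absolute constant.
\end{theorem}

Solutions as in (c) are known from \cite{NPS,WW,DZ}. We include (c) because, the 2d energy class being contained in $L^4_{t,x}$, it shows that Theorems \ref{T1} and \ref{T2} contain the theorems of \cite{NPS}. At the other end, they apply when
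$$|\hat f(n)|=c\,|n|^{1-\frac d2}\big(\log(2+|n|)\big)^{-1/2}$$
with $c$ small. Such an $f$ is not in $H^{-1}$, so with Bernoulli coefficients $f^\omega$ is never in $BMO^{-1}$.

\begin{theorem}[Sharpness]\label{T3}
Let $d\in\{2,3\}$ and assume \eqref{nd}. There is $f\in H^{-1}(\T^d)$ with $\KK(f)<\infty$ such that almost surely
$$\lim_{j\to\infty}\|\Pi_3u_{2^j}(t)\|_{L^2}=\infty\qquad\text{for every }t>0.$$
In particular, no subsequence of $u_{2^j}(t)$ converges as a distribution.
\end{theorem}

\begin{corollary}\label{cor}
Assume \eqref{nd} and let $\gamma\ge0$. Conclusion (a) of Theorem \ref{T1} holds almost surely for every $f$ with $\sum|n|^{-2}\log^\gamma(2+|n|)\,|\hat f(n)|^2<\infty$ if and only if $\gamma\ge1$.
\end{corollary}

The range in (c) is optimal too.

\begin{proposition}\label{P4}
Assume \eqref{nd}. There is $f\in\bigcap_{\alpha>1/2}H^{-\alpha}$ such that almost surely no weak solution with datum $f^\omega$ satisfies $u-e^{t\Delta}f^\omega\in L^\infty((0,T);L^2)$ for any $T>0$.
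\end{proposition}

\section{The heat flow on randomized data}\label{s3}

In this section $K>\KK(f)$ is fixed and $n,n'\in\Z^d_+$. We write
$$c_n=|\hat f(n)|,\qquad g^n=2e^{-|n|^2t}\re\big(\hat f(n)e^{in\cdot x}\big),\qquad\mu^\tau_{nn'}=\frac{c_nc_{n'}}{|n|^2+|n'|^2+\tau^{-1}},$$
$$g=e^{t\Delta}f^\omega,\qquad g_N=\Pi_Ng=\sum_{|n|\le N}\xi_ng^n,\qquad z_N=\DD(g_N\otimes g_N).$$

\subsection{Deterministic estimates}

\begin{lemma}\label{matrix}
If $\tau$ is small enough, depending on $f$ and $K$, then
$$\|\mu^\tau\|_{op}+\tau\sum_nc_n^2e^{-|n|^2\tau}\lesssim\frac{K^2}{\ell(\tau)},\qquad\|\mu^\tau\|_{HS}\lesssim\frac{K^2}{\sqrt{\ell(\tau)}}.$$
\end{lemma}

\begin{proof}
Write $\tau=4^{-J}$ and $\eta_j=2^{-(J-j)_+/2}\|\Delta_jf\|_{H^{-1}}$. For large $J$ we have $\sup_j\eta_j^2\lesssim K^2/J$ and $\sum_j\eta_j^4\lesssim K^4/J$. The number $2^{j+j'}4^{-\max(j,j',J)}$ is at most $2^{-|j-j'|}$ and at most $2^{-(J-j)_+-(J-j')_+}$. Hence the dyadic block $(j,j')$ of $\mu^\tau$ has Hilbert-Schmidt norm $\lesssim2^{-|j-j'|/2}\eta_j\eta_{j'}$. This gives $\|\mu^\tau\|_{op}\lesssim\sup\eta_j^2$ and $\|\mu^\tau\|_{HS}^2\lesssim\sum\eta_j^4$. Summing over dyadic blocks also gives $\tau\sum c_n^2e^{-|n|^2\tau}\lesssim\sup\eta_j^2$.
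\end{proof}

For an interval $I\supset(\tau/2,\tau)$ we introduce the Hilbert seminorms
\begin{align*}
|v|_{\tau,I}(x)^2&=\int_I|v(t,x)|^2dt+\sum_{a\le1,\,|b|\le2}\tau^{2a+|b|}\int_{\tau/2}^\tau|\partial_t^a\partial_x^bv(t,x)|^2dt,\\
[v]_\tau^2&=\frac1\tau\int_{\tau/2}^\tau\big(\|v\|_{H^{-1}}^2+\|\tau\partial_tv\|_{H^{-1}}^2\big)dt.
\end{align*}
Since $d\le3$, Sobolev embedding gives, for $\tau/2\le t\le\tau$,
\begin{equation}\label{sob}
\tau\|v(t)\|_{L^\infty}^2\lesssim\sup_y\fint_{B(y,\sqrt\tau)}|v|_{\tau,I}^2,\qquad\|v(t)\|_{H^{-1}}\lesssim[v]_\tau.
\end{equation}

\begin{lemma}\label{point}
For $\tau\le\frac14$, all $x$ and all finite real sequences $(a_n)$,
\begin{gather*}
\Big|\sum a_ng^n\Big|_{\tau,(\tau^2,\tau)}(x)\lesssim\Big\|\sum|a_n|c_ne^{-|n|^2t/2}\Big\|_{L^2(\tau^2,\tau)},\\
|\DD(g^n\otimes g^{n'})|_{\tau,(0,\tau)}(x)+[\DD(g^n\otimes g^{n'})]_\tau\lesssim\mu^\tau_{nn'}.
\end{gather*}
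\end{lemma}

\begin{proof}
The first bound follows by differentiating $g^n$. The field $\DD(g^n\otimes g^{n'})$ is a sum of at most four terms $Ve^{ik\cdot x}J(t)$, where $k=\pm n\pm n'$, $|V|\le|k|c_nc_{n'}$ and
$$J(t)=\int_0^te^{-|k|^2(t-s)-\nu s}ds,\qquad\nu=|n|^2+|n'|^2\ge|k|^2/2.$$
We have $|k|^2(t-s)+\nu s\ge|k|^2t/4+\nu s/2$ and $J'=e^{-\nu t}-|k|^2J$. Hence
$J+t|J'|\lesssim e^{-|k|^2t/8}(\nu+\tau^{-1})^{-1}$ for $t\le\tau$, and the second bound follows by integration.
\end{proof}

\subsection{Probabilistic estimates}

\begin{proposition}\label{prob}
There is $C_0=C_0(c_0)$ such that almost surely, for some $T_0=T_0(\omega,f,K)\in(0,\frac14]$,
$$\sup_N\|g_N\|_{G_{T_0}}\le C_0K,\qquad\sup_N\|z_N\|_{Z_{T_0}}\le C_0K^2,\qquad\lim_{t\to0}\sup_N\|z_N(t)\|_{H^{-1}}=0.$$
If $f\in H^{-1/2}$, then also $\sup_N\|g_N\|_{L^4((0,\infty)\times\T^d)}<\infty$ almost surely.
\end{proposition}

\begin{proof}
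Each $g^n$ is a shear flow, so $\DD(g^n\otimes g^n)=0$. Thus $g_N$ and $z_N$ are martingales in $N$, and by Doob's inequality a supremum over $N$ costs only a factor $2$ in $L^p(\Omega)$, $p\ge2$. Put
$$\mathcal G_\tau(x)=\sup_N|g_N|_{\tau,(\tau^2,\tau)}(x),\qquad\mathcal Z_\tau(x)=\sup_N|z_N|_{\tau,(0,\tau)}(x).$$
For small $\tau$ and $2\le p\le\ell(\tau)$, Lemmas \ref{moments}, \ref{matrix} and \ref{point} give
\begin{align*}
\|\mathcal G_\tau\|_{L^p(\Omega\times\T^d)}^2&\lesssim\int_{\tau^2}^\tau\frac{K^2\,dt}{t\ell(t)}+p\|\mu^\tau\|_{op}\lesssim K^2,\\
\|\mathcal Z_\tau\|_{L^p(\Omega\times\T^d)}&\lesssim\sqrt p\,\|\mu^\tau\|_{HS}+p\|\mu^\tau\|_{op}\lesssim K^2\big(p/\ell(\tau)\big)^{1/2}.
\end{align*}
Let $\tau\le\rho$ be small dyadic numbers and take $p=\ell(\rho)\ge8$. By Chebyshev's inequality, for a suitable $C$,
$$\mathbf P\big(\|\mathcal G_\rho\|_{L^p_x}>CK\big)\le\rho,\qquad
\mathbf P\Big(\|\mathcal Z_\tau\|_{L^p_x}>CK^2\Big(\frac{\ell(\rho)}{\ell(\tau)}\Big)^{1/4}\Big)\le\rho\Big(\frac{\ell(\rho)}{\ell(\tau)}\Big)^2.$$
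The first bound is summable in $\rho$ and the second in $(\tau,\rho)$. So almost surely none of these events occurs once $\rho$ is small. For this choice of $p$, H\"older's inequality gives
$$\Big(\fint_{B(y,\sqrt\rho)}\varphi^2\Big)^{1/2}\lesssim\rho^{-\frac d{2p}}\|\varphi\|_{L^p}\lesssim\|\varphi\|_{L^p}.$$
The first two claims now follow from \eqref{sob}. To pass to non-dyadic values, note that $(t^2,t)\subset(\tau^2,\tau)\cup(\tau^2/4,\tau/2)$ if $\tau/2<t\le\tau$.

In the same way $\mathbf E\sup_N[z_N]_\tau^4\lesssim K^8\ell(\tau)^{-2}$, which is summable over dyadic $\tau$. This gives the third claim. Finally,
$\mathbf E\sup_N\|g_N\|_{L^4_{t,x}}^4\lesssim\int_0^\infty\|e^{t\Delta}f\|_{L^2}^4dt\lesssim\|f\|_{H^{-1/2}}^4$.
\end{proof}

\section{Estimates for the difference equation}\label{s4}

While $u_N$ is smooth, the difference $w_N=u_N-g_N$ solves
\begin{equation}\label{diff}
w_N=z_N+\DD(g_N\otimes w_N+w_N\otimes g_N+w_N\otimes w_N).
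\end{equation}
We estimate the last three terms by a variant of the argument of \cite{KT}, in which the Carleson condition is used for only one of the two factors. We need three standard facts.

First, $e^{t\Delta}\PP\nabla\cdot$ is convolution on $\R^d$ with a kernel bounded by $C(\sqrt t+|x|)^{-d-1}$; see \cite{KT}. Second, Carleson's embedding theorem \cite[Chapter II, \S2]{St} gives
\begin{equation}\label{carl}
\|a\,e^{t\Delta}\varphi\|_{L^2(\R_+\times\R^d)}\lesssim\sup_{r>0}E_r(a;r)\,\|\varphi\|_{L^2(\R^d)}.
\end{equation}
Third, if $\chi\in H^1(\R_+)$ and $\chi(0)=0$, the inequalities of Cauchy-Schwarz and Hardy give
\begin{equation}\label{hardy}
\int_0^\infty|\chi|^2\frac{dt}t\le2\|\chi\|_{L^2}\|\chi'\|_{L^2}.
\end{equation}

\begin{lemma}\label{lin}
Let $\tau\le T\le\frac14$, $\rho\ge\tau$ and $|F|\le|v||w|$. Then
$$\sup_y\int_0^\tau\fint_{B(y,\sqrt\rho)}|F|+E_\rho(\DD F;\tau)\lesssim\|v\|_{G_T}\sum_{i\ge0}E_\rho(w;\tau^{2^i}).$$
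\end{lemma}

\begin{proof}
Let $\|v\|_{G_T}=1$ and $\tau_i=\tau^{2^i}$. It suffices to bound the left side by $CE_\rho(w;\tau_i)$ when $F$ is supported in $\tau_i^2<t<\tau_i$. Put $a=|v|\mathbf 1_{(\tau_i^2,\tau_i)}(t)$, so that $a\le t^{-1/2}$. We have $E_r(a;r)\lesssim1$ for every $r>0$. For $r\le\tau_i$ this holds because $(\tau_i^2,r)\subset(r^2,r)$, and for $r>\tau_i$ by covering. The bound on the first term follows by Cauchy-Schwarz.

Fix a ball $B$ of radius $\sqrt\rho$. By the kernel bound and what we just proved,
$$|\DD(F\mathbf 1_{(3B)^c})|\lesssim\rho^{-1/2}E_\rho(w;\tau_i)\quad\text{on }(0,\tau)\times B,$$
which is acceptable because $\tau\le\rho$. It remains to show that
$$\|\DD(F\mathbf 1_{3B})\|_{L^2(\R_+\times\R^d)}\lesssim\|w\|_{L^2((0,\tau_i)\times3B)}.$$
By duality this follows from $\|a\Phi\|_{L^2_{t,x}}\lesssim\|h\|_{L^2_{t,x}}$, where $\Phi(s)=\int_s^\infty e^{(t-s)\Delta}\nabla\PP h(t)\,dt$. For each frequency $\zeta$,
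$$|\zeta|\,\|\hat\Phi(\cdot,\zeta)\|_{L^2_s}+|\zeta|^{-1}\|\partial_s\hat\Phi(\cdot,\zeta)\|_{L^2_s}+|\hat\Phi(0,\zeta)|\lesssim\|\hat h(\cdot,\zeta)\|_{L^2_t}.$$
The same then holds for $\Phi_0=\Phi-e^{s\Delta}\Phi(0)$, which vanishes at $s=0$. By \eqref{hardy} and Plancherel's theorem, $\|a\Phi_0\|_{L^2}\le\|s^{-1/2}\Phi_0\|_{L^2}\lesssim\|h\|_{L^2}$. The term $a\,e^{s\Delta}\Phi(0)$ is bounded by \eqref{carl}.
\end{proof}

\begin{proposition}\label{bil}
Let $T\le\frac14$ and $|F|\le|v||w|$. For all $t\le T$,
$$\|\DD F\|_{Z_T}+\|\DD F(t)\|_{H^{-1}}+\Big(\frac{\ell(t)}{\ell(T)}\Big)^{1/4}\|F\|_{L^1((0,t)\times\T^d)}\le C_1\|v\|_{G_T}\|w\|_{Z_T}.$$
\end{proposition}

\begin{proof}
Since $\ell(\tau^{2^i})=2^i\ell(\tau)$, for $\rho\le T$ the sum in Lemma \ref{lin} is $\lesssim(\ell(\rho)/\ell(\tau))^{1/4}\|w\|_{Z_T}$. This bounds the $L^1$ norm and the second part of the $Z_T$ norm. Both $\sqrt t\,|\DD F(t,x)|$ and $|\int_0^te^{(t-s)\Delta}F(s)\,ds|(x)$ are at most a constant times
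$$\sqrt t\int_0^t\!\int_{\R^d}\frac{|F(s,y)|\,dy\,ds}{(\sqrt{t-s}+|x-y|)^{d+1}}\lesssim\sup_{s\le t}s\|F(s)\|_{L^\infty}+\sup_y\int_0^t\fint_{B(y,\sqrt t)}|F|,$$
as one sees by splitting at $s=t/2$. This gives the $L^\infty$ and $H^{-1}$ bounds.
\end{proof}

\section{Construction of weak solutions}\label{s5}

\begin{proposition}\label{exist}
Let $f\in H^{-\alpha}$ and $\KK(f)<K$, where $K$ is small in terms of $C_0$ and $C_1$. Almost surely $\sup_N\|u_N(t)\|_{L^2}<\infty$ for all $t>0$, and every subsequence of $(u_N)$ has a further subsequence converging to a global weak solution $u=g+w$ as in Theorem \ref{T1}(a) and (c). The convergence also holds in $C^\infty_{loc}((0,T_0]\times\T^d)$, and $\|w\|_{Z_{T_0}}\le2C_0K^2$.
\end{proposition}

\begin{proof}
While $u_N$ is smooth and $t\le T_0$, the function $X(t)=\|w_N\|_{Z_t}$ is continuous, with $X(0+)=0$. By \eqref{diff} and Propositions \ref{prob} and \ref{bil},
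$$X\le C_0K^2+C_1(2C_0K+X)X.$$
For small $K$ a continuity argument gives $X\le2C_0K^2$. The resulting $L^\infty$ bound keeps $u_N$ smooth up to time $T_0$, and
\begin{equation}\label{unif}
\|w_N\|_{Z_{T_0}}\le2C_0K^2,\qquad\sup_{t\le T_0}\sqrt t\,\big(\|g_N(t)\|_{L^\infty}+\|w_N(t)\|_{L^\infty}\big)\le2C_0K.
\end{equation}
By parabolic smoothing, $(u_N)$ is bounded in $C^\infty_{loc}((0,T_0]\times\T^d)$. From time $T_0$ on, the energy inequality bounds $u_N$ in $L^\infty L^2\cap L^2H^1$, and hence $\partial_tu_N$ in $L^{4/3}_{loc}H^{-1}$. The usual compactness argument \cite[Chapter 8]{CF} gives a limit $u=g+w$ that solves the equation for $t>0$ and is weakly continuous in $L^2$ there. It remains to study $w$ near $t=0$.

By \eqref{diff}, \eqref{unif} and Propositions \ref{prob} and \ref{bil}, $w_N$ is bounded in $L^\infty H^{-1}\cap L^2L^2$ on $(0,T_0)$. Moreover each of its Fourier coefficients tends to $0$ as $t\to0$, uniformly in $N$. Thus $w(t)\rightharpoonup0$ in $H^{-1}$, which settles the case $\alpha\ge1$.

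Let $\alpha<1$. Then $\KK(f)=0$, so \eqref{unif} holds with an arbitrarily small $K'$ in place of $K$, on a shorter time interval. On that interval
$$\|u_N(t)\|_{L^2}\lesssim t^{-\alpha/2}\|f^\omega\|_{H^{-\alpha}}+K'\int_0^t(t-s)^{-1/2}s^{-1/2}\|u_N(s)\|_{L^2}\,ds.$$
For $K'$ small in terms of $\alpha$ we get $\|u_N(t)\|_{L^2}\lesssim t^{-\alpha/2}\|f^\omega\|_{H^{-\alpha}}$. Hence
$$\|w_N(t)\|_{H^{-\alpha}}\lesssim\|f^\omega\|_{H^{-\alpha}}\int_0^t(t-s)^{-\frac{1-\alpha}2}s^{-\frac{1+\alpha}2}ds\le C_\alpha\|f^\omega\|_{H^{-\alpha}},$$
and $w(t)\rightharpoonup0$ in $H^{-\alpha}$.

Finally let $\alpha\le\frac12$, and put $F=u_N\otimes u_N$ on $(0,T_0)$, so that $w_N=\DD F$. Applying \eqref{hardy} to each Fourier coefficient gives $\|t^{-1/2}w_N\|_{L^2_{t,x}}\lesssim\|F\|_{L^2_{t,x}}$. By \eqref{unif},
$$\|F\|_{L^2_{t,x}}\le\|g_N\|_{L^4_{t,x}}^2+CK\|F\|_{L^2_{t,x}}.$$
So $F$ is bounded in $L^2_{t,x}$ uniformly in $N$, and (c) follows from the energy estimate for the heat equation.
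\end{proof}

\section{Uniqueness}\label{s6}

\begin{proposition}\label{uniq}
There is $\eta_*>0$ with the following property. Let $u_i=g+w_i+w_i'$, $i=1,2$, be weak solutions with the same datum, where $\|g\|_{G_T}\le\eta_*$ and $\|w_i\|_{Z_T}\le\eta_*$. Assume that $w_i'\in L^4((0,T)\times\T^2)$ if $d=2$, and that $w_i'=0$ if $d=3$. Then $u_1=u_2$ on $(0,T]$, and on $(0,\infty)$ if $d=2$.
\end{proposition}

\begin{proof}
In 2d, weak solutions that agree at a positive time agree afterwards \cite[Theorem 10.1]{CF}. So in that case we may shrink $T$ and assume $\|w_i'\|_{L^4}\le\eta_*$.

Let $v=u_1-u_2$. The quantity $E_1(v;\tau)$ is comparable to $\|v\|_{L^2((0,\tau)\times\T^d)}$, and
$$\|v\|_*=\sup_{\tau\le T}\ell(\tau)^{1/4}E_1(v;\tau)$$
is finite by hypothesis. By Lemma \ref{lin} and H\"older's inequality, $F=u_1\otimes v+v\otimes u_2$ is integrable on $(0,T)\times\T^d$. The Fourier coefficients of $v$ vanish at $t=0$, so $v=\DD F$.

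We apply Lemma \ref{lin} with $\rho=1$ to the terms of $F$ containing $g$ or $w_i$. For those containing $w_i'$ we use that in 2d $\DD$ maps $L^{4/3}_{t,x}$ to $L^2_{t,x}$, because its adjoint maps $L^2_{t,x}$ to $L^\infty L^2\cap L^2H^1\subset L^4_{t,x}$. We obtain $\|v\|_*\le C\eta_*\|v\|_*$, so $v=0$ if $\eta_*$ is small.
\end{proof}

\section{An inverse cascade in 2D}\label{s7}

In this section and the next, $d=2$ and $u=\nabla^\perp\psi=(-\partial_2\psi,\partial_1\psi)$ is a smooth solution. The Fourier coefficients $\psi_k$, $k\ne0$, satisfy
\begin{gather}
(\partial_t+|k|^2)\psi_k=\sum_{p+q=k}\beta(p,q)\psi_p\psi_q,\label{psi}\\
\beta(p,q)=\frac{(p\wedge q)(|q|^2-|p|^2)}{2|k|^2}=\frac{|p||q|}2\sin(2\arg k-\arg p-\arg q).\label{beta}
\end{gather}

Fix $m\ge2$, $R\ge2$ and $\delta>0$, and put
$$R_l=R^{2^{m-l}},\qquad\varepsilon_l=\delta^2R_l^{-8}\qquad(0\le l\le m).$$
Thus $R_{l-1}=R_l^2$, and $\varepsilon_l$ increases with $l$. We will often use that $\sum_{j\ge l}R_j\le2R_l$ and $\sum_{j\le l}R_j^{-s}\le2R_l^{-s}$ for $s\ge1$. Let $N_1,\dots,N_m$ be positive integers, each dividing the next, and put $N_0=1$. Let $M_0,\dots,M_{m-1}$ satisfy
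\begin{equation}\label{sep}
N_l\le M_l\le\varepsilon_lN_{l+1}.
\end{equation}
We divide the nonzero frequencies into \emph{levels}
$$\Gamma_0=\{0<|k|<N_1/4\},\qquad\Gamma_l=\{N_l/4\le|k|<N_{l+1}/4\},\qquad\Gamma_m=\{|k|\ge N_m/4\}.$$
For $1\le l<m$ let $Q_l$ be the Fourier multiplier $\chi(k/N_{l+1})-\chi(k/N_l)$. Here $\chi$ is a fixed smooth radial function with $\mathbf 1_{|k|\le1/8}\le\chi\le\mathbf 1_{|k|<1/4}$.

Let $\theta_l=(1,0)$ for even $l$ and $\theta_l=(1,1)$ for odd $l$, and let $\vartheta_l=\arg\theta_l$. We call a frequency \emph{admissible} if it can be written as $k_0+\sum_{j=1}^m\nu_jN_j\theta_j$, with $k_0\in\Z^2$, $\nu_j\in\Z$ and
$$\Big|k_0+\sum_{1\le j\le l}\nu_jN_j\theta_j\Big|\le M_l\qquad(0\le l<m).$$
Finally, $j\succ l$ means that $l<j\le m$ and $j-l$ is odd.

The next result says that each level evolves by the heat flow from an effective datum $\phi_l$, which is produced by the levels above it. All constants in this section are absolute.

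\begin{proposition}\label{cascade}
Let $\delta$ be small enough. Let $\psi(0)=U+D$, where $U$ and $D$ are real trigonometric polynomials with admissible frequencies in $\Gamma_0$ and $\Gamma_m$ respectively, and $\|U\|_A/R_0+\|D\|_A/R\le\frac1{30}$. Then there are real functions $\phi_1,\dots,\phi_m$, with $\phi_m=D$ and $\|\phi_l\|_A<\infty$, and a time $t'\le3/N_1$ such that
\begin{gather}
\Big\|\phi_l-\frac{(-1)^l}4\sum_{j\succ l}Q_l(\phi_j^2)\Big\|_A\lesssim\delta\qquad(1\le l<m),\label{c1}\\
\Big|\psi_k(t')-\hat U(k)-\frac14\sum_{j=1}^m\sin\big(2(\vartheta_j-\arg k)\big)\widehat{\phi_j^2}(k)\Big|\lesssim\delta\qquad(k\in\Gamma_0),\label{c2}\\
\sum_{k\in\Gamma_0}e^{|k|/M_0}|\psi_k(t')|\le R_0,\qquad\sum_{k\notin\Gamma_0}|k|^2|\psi_k(t')|\le M_0^2.\label{c3}
\end{gather}
\end{proposition}

The separation \eqref{sep} is only polynomial in the amplitudes $R_l$, which is essential for Theorem \ref{T3}. To achieve it we combine Fourier $\ell^1$ norms, as in \cite{LL}, with a decreasing radius of analyticity, as in \cite{CGP}.

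\begin{proof}
Put $s_l=(M_lN_{l+1})^{-1}\le s_0$ and $t_*=3s_0$. Time integrals are over $(0,t_*)$ unless indicated otherwise.

\medskip\noindent{\bf Step 1: geometry of the interactions.}
Let $h(k)$ be the least number of admissible frequencies with sum $k$, or $N_m$ if that is smaller. Then $h$ is bounded and subadditive. We claim that for $k\in\Gamma_l$,
\begin{equation}\label{geo}
|k|\le M_lh(k)\quad(l<m),\qquad|\sin(\arg k-\vartheta_l)|\le\frac{4M_{l-1}}{N_l}h(k)\le4\varepsilon_lh(k)\quad(l\ge1).
\end{equation}
This is trivial if $h(k)=N_m$. Otherwise there is $k'\in N_{l+1}\Z^2$, with $k'=0$ if $l=m$, such that $|k-k'|\le M_lh(k)$ if $l<m$ and $|(k-k')\wedge\theta_l|\le|\theta_l|M_{l-1}h(k)$ if $l\ge1$. For $l<m$ we have $|k|<N_{l+1}/4$. So the origin is the point of $N_{l+1}\Z^2$ closest to $k$, and the point of $N_{l+1}\Z$ closest to $k\wedge\theta_l$. We may therefore replace $k'$ by $0$, which proves \eqref{geo}.

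Call a pair $(p,q)$ \emph{principal} if $p$ and $q$ have the same level and $p+q$ has a lower level. We always have $|\beta|\le\frac12|p||q|$. If $p,q\in\Gamma_j$ with $j\ge1$ and the pair is not principal, then also
\begin{equation}\label{null}
|\beta(p,q)|\le6\varepsilon_j|p||q|\,(h(p)+h(q)).
\end{equation}
If $p+q\in\Gamma_j$, this follows from \eqref{beta} and the second bound in \eqref{geo}. If $p+q$ has a higher level, the first bound in \eqref{geo} gives $4\varepsilon_j(h(p)+h(q))\ge1$.

\medskip\noindent{\bf Step 2: upper bounds.}
Let $b_k=e^{\sigma(t)h(k)}|\psi_k(t)|$ and
$$X_j=\sum_{\Gamma_j}b_k,\qquad W_j=\sum_{\Gamma_j}|k|b_k,\qquad Y_j=\sum_{\Gamma_j}|k|^2b_k,\qquad H_j=\sum_{\Gamma_j}h(k)b_k.$$
Then $W_j^2\le X_jY_j$. Write $W_{>j}=\sum_{i>j}W_i$ and $\mathcal X=\sum_jX_j/R_j$, and define $\mathcal Y$, $\mathcal H$ like $\mathcal X$. We define $\sigma$ by the ordinary differential equation
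$$\sigma(0)=2,\qquad-\dot\sigma=M_0R_0W_0+\sum_{j<m}M_jR_jW_{>j}+6\sum_{j\ge1}\varepsilon_jR_j^2W_j^2,$$
whose right side is locally Lipschitz in $\sigma$ because $h$ is bounded. While $\sigma\ge0$, \eqref{psi} gives
$$\dot{\mathcal X}+\mathcal Y-\dot\sigma\mathcal H\le\sum_l\frac1{R_l}\sum_{p+q\in\Gamma_l}|\beta(p,q)|\,b_pb_q.$$
There are four kinds of pairs on the right.
\begin{itemize}
\item Principal pairs of level $j$ contribute at most $W_j^2/(2R_j^2)$. Their total is at most $\frac12\mathcal X\mathcal Y$.
\item Pairs of different levels, the lower being $j$, contribute at most $W_{>j}W_j\le M_jW_{>j}H_j$.
\item Pairs in $\Gamma_0$ contribute at most $M_0W_0H_0$.
\item For the other pairs in $\Gamma_j$, the geometric mean of our two bounds gives $|\beta|\le\sqrt{3\varepsilon_j}\,|p||q|(\sqrt{h(p)}+\sqrt{h(q)})$. They contribute at most
$$2\sqrt{3\varepsilon_j}\,W_j\sqrt{Y_jH_j}\le\frac{Y_j}{2R_j}+6\varepsilon_jR_jW_j^2H_j.$$
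\end{itemize}
Since $H_j\le R_j\mathcal H$, the choice of $\sigma$ leaves $\dot{\mathcal X}+\frac12\mathcal Y\le\frac12\mathcal X\mathcal Y$. Also $\mathcal X(0)\le e^2/30<\frac14$. Hence $\mathcal X(t)+\frac38\int_0^t\mathcal Y\le\frac14$, and
\begin{equation}\label{up}
X_j\le R_j,\quad\int Y_j\le R_j,\quad\int W_j^2\le R_j^2,\quad\int W_{>j}^2\le4R_j,\quad\int W_{>j}\le\frac{4R_j}{N_{j+1}}
\end{equation}
as long as $\sigma\ge0$. For $t\le t_*$ these bounds imply
$2-\sigma(t)\lesssim\sqrt{\varepsilon_0}R_0^2+\sum_j\varepsilon_jR_j^4\lesssim\delta$.
So $\sigma\ge1$ and \eqref{up} hold on all of $[0,t_*]$.

\medskip\noindent{\bf Step 3: errors and lifetimes.}
Let $r_l(t)$ be the sum of $|\beta(p,q)\psi_p\psi_q|$ over the non-principal pairs in which $p$ or $q$ has level at most $l$. By Step 1, \eqref{up} and $h\le e^{\sigma h}$,
\begin{equation}\label{err}
\int r_l\lesssim\int\Big(M_0^2X_0^2+\sum_{j\le l,\ j<m}M_jW_{>j}X_j+\sum_{1\le j\le l}\varepsilon_jW_j^2\Big)\lesssim\varepsilon_lR_l^2.
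\end{equation}
For $l<m$ let $\mathsf x_l$ and $\mathsf y_l$ be the sums of $|\psi_k|$ and of $|k|^2|\psi_k|$ over all levels above $l$. Then
$$\dot{\mathsf x}_l+\mathsf y_l\le\tfrac12\mathsf x_l\mathsf y_l+r_l.$$
Since $\mathsf x_l\le16\mathsf y_l/N_{l+1}^2$ and $\int\mathsf y_l\le R_l$, we have $\mathsf x_l\le16\varepsilon_lR_l$ at some time in $[0,s_l]$. A continuity argument from that time gives
\begin{equation}\label{life}
\sup_{[s_l,t_*]}\mathsf x_l+\int_{s_l}^{t_*}\mathsf y_l\lesssim\varepsilon_lR_l^2.
\end{equation}

\medskip\noindent{\bf Step 4: the effective data.}
For $k\in\Gamma_l$ let $F_k$ be the part of the sum in \eqref{psi} in which both $p$ and $q$ have level above $l$. For $0\le l\le m$ define $\phi_l$, with spectrum in $\Gamma_l$, by
$$\hat\phi_l(k)=\psi_k(0)+\int F_k.$$
Then $\phi_m=D$, and by \eqref{up}
\begin{equation}\label{phib}
\sum_{\Gamma_l}e^{h(k)}\Big(|\hat\phi_l(k)|+\int|F_k|\Big)\lesssim R_l.
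\end{equation}
A direct computation shows that
$$|k|^2\int_0^\infty\big(\mathbf 1_{t>s}e^{-|k|^2(t-s)}-e^{-|k|^2t}\big)^2dt=1-e^{-|k|^2s}.$$
So Duhamel's formula gives, for $l\ge1$,
\begin{equation}\label{heat}
\sum_{\Gamma_l}|k|\,\big\|\psi_k-e^{-|k|^2t}\hat\phi_l(k)\big\|_{L^2(0,t_*)}\le\int r_l+\sum_{\Gamma_l}\int\min(1,|k|\sqrt s)|F_k(s)|\,ds\lesssim\delta R_l^{-3}.
\end{equation}
Here $F_k=0$ if $l=m$. For $l<m$ and $s\le s_l$ we used $|k|\sqrt s\le\sqrt{\varepsilon_l}\,h(k)$ and \eqref{phib}. For $s\ge s_l$ we used $\sum_{\Gamma_l}|F_k|\le\mathsf x_l\mathsf y_l$ and \eqref{life}.

We now evaluate $\int F_k$, up to errors measured in $\ell^1(\Gamma_l)$. The non-principal pairs contribute at most $\int r_m\lesssim\delta$. In the principal pairs of level $j>l$ we replace each $\psi_p$ by $e^{-|p|^2t}\hat\phi_j(p)$, at a cost $O(\delta R_j^{-2})$ by \eqref{phib} and \eqref{heat}. We then extend the time integral to infinity, at a cost $O(\varepsilon_jR_j^2)$ because $N_j^2t_*\ge1/\varepsilon_j$. The resulting coefficient of $\hat\phi_j(p)\hat\phi_j(q)$ is, by \eqref{beta} with $q=-p+k$ and by \eqref{geo},
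\begin{align*}
\frac{\beta(p,q)}{|p|^2+|q|^2}&=\frac14\sin\big(2(\arg p-\arg k)\big)+O\Big(\frac{|k|}{|p|}\Big)\\
&=\frac14\sin\big(2(\vartheta_j-\arg k)\big)+O\big(\varepsilon_j(h(p)+h(q))\big).
\end{align*}
The last error again costs $O(\varepsilon_jR_j^2)$. Summing over $j$ we find
\begin{equation}\label{rec}
\sum_{k\in\Gamma_l}\Big|\hat\phi_l(k)-\psi_k(0)-\frac14\sum_{j>l}\sin\big(2(\vartheta_j-\arg k)\big)\widehat{\phi_j^2}(k)\Big|\lesssim\delta.
\end{equation}
For $1\le l<m$ we replace $\arg k$ by $\vartheta_l$, and $\mathbf 1_{\Gamma_l}$ by the symbol of $Q_l$. By \eqref{geo} each replacement changes the multiplier by $O(\varepsilon_lh(k))$, so by \eqref{phib} it costs $O(\delta)$. Since $\sin(2(\vartheta_j-\vartheta_l))$ equals $(-1)^l$ if $j-l$ is odd and $0$ otherwise, we obtain \eqref{c1}.

\medskip\noindent{\bf Step 5: the time $t'$.}
Let $\mu=N_1/M_0\ge\delta^{-2}R_0^8$. We refine the inequality for $\mathsf x_0$. Pairs with exactly one member in $\Gamma_0$ contribute at most $4R_0\mathsf y_0/\mu$. If $p,q\in\Gamma_0$ and $p+q$ has a positive level, then $h(p)+h(q)\ge\mu/4$. Such pairs contribute at most $e^{-\mu/4}N_1^2R_0^2\le M_0^2/4$. In view of \eqref{life},
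$$\mathsf x_0\le1,\qquad\dot{\mathsf x}_0+\tfrac12\mathsf y_0\le\tfrac14M_0^2\qquad\text{on }[s_0,3s_0].$$
If $\mathsf y_0>M_0^2$ on this whole interval, then $\dot{\mathsf x}_0\le-\max(N_1^2\mathsf x_0/64,\,M_0^2/4)$ there. This gives $\mathsf x_0(3s_0)\le e^{-\mu/64}-\frac1{4\mu}<0$, which is absurd. So $\mathsf y_0(t')\le M_0^2$ for some $t'\in[s_0,t_*]$. Together with \eqref{geo} and \eqref{up} this proves \eqref{c3}. Finally,
$$\sum_{\Gamma_0}|\psi_k(t')-\hat\phi_0(k)|\le2t_*M_0^2R_0+\int r_0+\int_{s_0}^{t_*}\mathsf x_0\mathsf y_0\lesssim\delta,$$
and \eqref{c2} follows from \eqref{rec}.
\end{proof}

\section{The cascade for randomized data}\label{s8}

In this section we assume \eqref{nd}. Choose $C_2\ge1\ge c_2>0$ with $\mathbf E\xi_n^2\le C_2^2/2$ and $\mathbf E|\xi_n|\ge2c_2$ for all $n$. Let $\lambda\ge1$ be a large constant, fixed below, and let $m$ be an even integer that is large in terms of $\lambda$. We set
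$$L=2^m,\qquad a=C_2\lambda,\qquad R=100a,\qquad\delta=e^{-L/m},$$
$$M_0=m,\qquad M_1=6^LN_1,\qquad M_l=2N_l\quad(2\le l<m).$$
We take $N_{l+1}$ to be the least power of $2$ for which \eqref{sep} holds, except that $N_m$ is three times that power. Since $\sum_l\log(1/\varepsilon_l)\lesssim L\log R$,
\begin{equation}\label{size}
L\le\log_2N_m\lesssim L\log R.
\end{equation}

We introduce the phases
$$y_0=x_1,\qquad y_1=0,\qquad y_l=N_l\theta_l\cdot x\quad(2\le l\le m),\qquad z=N_1\theta_1\cdot x,$$
and the amplitudes
$$A_l=\frac\lambda L\xi_{(l)}\quad(0\le l\le\tfrac m2),\qquad A_l=\frac\lambda L\sum_{2^l\le r<2^{l+1}}\xi_{(r)}e^{i6^rz}\quad(\tfrac m2<l<m),\qquad A_m=1,$$
with real coefficients $\xi_{(r)}$. For $1\le l\le m$ let
$$S_l=\sum_{0\le j<l}A_je^{iy_j},\qquad D_l=2\re\big(\overline{A_l}e^{-iy_l}S_l\big).$$
Our initial stream function will be
\begin{equation}\label{block}
D_m=\frac{2\lambda}L\sum_r\xi_{(r)}\cos(k_r\cdot x).
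\end{equation}
This sum has at most $L$ terms. The frequencies $\pm k_r$ are deterministic, distinct and admissible. They satisfy $\big||k_r|-N_m\big|\le\delta^2N_m$, so their lengths lie strictly between the same two consecutive powers of $2$. We now take $\xi_{(r)}=\xi_{k_r}(\omega)$. By Chebyshev's inequality and \eqref{nd}, outside an event of probability $O(2^{-m/2})$,
\begin{equation}\label{event}
\sum_r\xi_{(r)}^2\le C_2^2L,\qquad\sum_{2^l\le r<2^{l+1}}|\xi_{(r)}|\ge c_22^l\ \ (\tfrac m2<l<m),\qquad|\xi_{(l)}|\ge\frac1L\ \ (l\le\tfrac m2).
\end{equation}

\begin{proposition}\label{growth}
Let $\lambda$ and then $m$ be large enough, and assume \eqref{event}. Let $U$ be a real trigonometric polynomial with frequencies in $0<|k|\le m$ and $\|U\|_A\le L$. Then the solution with $\psi(0)=U+D_m$ satisfies
$$\|\Pi_3u(t)\|_{L^2}\ge2^{L/2}e^{-5t}\qquad\text{for all }t\ge1/m.$$
\end{proposition}

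\begin{proof}
By \eqref{event}, $\sum_{l<m}\|A_l\|_A\le a$. Hence $\|D_m\|_A\le R/50$ and $|D_l|\le2a^2$, and Proposition \ref{cascade} applies. We write $\langle\cdot\rangle$ for the mean over $\T^2$, which for a function of $z$ is its mean in $z$.

\medskip\noindent{\bf Step 1: solving the recursion.}
We first solve \eqref{c1} without the error term. Define nonnegative trigonometric polynomials in $z$ by
$$\kappa_m=1,\qquad\kappa_l=\frac12\sum_{j\succ l}|A_j|^2\kappa_j^2\quad(1\le l<m),\qquad\kappa_*=\frac12\sum_{j\succ1}|A_j|^2\kappa_j^2\sum_{i<j}|A_i|^2.$$
Then $\kappa_*\le a^2\kappa_1$ and $\kappa_l\le a^2\max_{j>l}\kappa_j^2$. By induction $\kappa_l\le R_l^2$, and $\kappa_l$ has degree at most $L6^L$ in $z$. Its frequencies in $x$ are therefore $O(LM_1)$, which is $o(N_2)$ as $m\to\infty$. The key identity is
\begin{equation}\label{id}
D_j^2=2|A_j|^2\Big(\sum_{i<j}|A_i|^2+\sum_{1\le l<j}D_l\Big)+2\re\big[(\overline{A_j}e^{-iy_j}S_j)^2\big].
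\end{equation}
Let $j\ge2$ and multiply \eqref{id} by $\kappa_j^2$. The term with $D_l$, $l\ge2$, has frequencies $\pm N_l\theta_l+o(N_l)$. The last term has frequencies $\pm2N_j\theta_j+o(N_j)$. Since $D_1=2A_0A_1\cos x_1$, the other terms have frequencies $\nu N_1\theta_1+(\nu',0)=o(N_2)$, with $\nu\in\Z$ and $|\nu'|\le1$. It follows that
$$\Phi_l=(-1)^l\kappa_lD_l\quad(2\le l\le m),\qquad\Phi_1=-(\kappa_*-\langle\kappa_*\rangle)-(\kappa_1-\langle\kappa_1\rangle)D_1$$
satisfy $\Phi_m=D_m$ and $\Phi_l=\frac{(-1)^l}4\sum_{j\succ l}Q_l(\Phi_j^2)$ for $1\le l<m$.

\medskip\noindent{\bf Step 2: stability.}
Put $\tk_l=1+\kappa_l$, $\Theta=\langle\tk_1^2\rangle$ and $\Lambda=\exp(L^{2/3})$. We claim that
\begin{equation}\label{comp}
\tk_j^2\le\Lambda\tk_l\qquad\text{whenever }j\succ l\ge1.
\end{equation}
Indeed, if $j>m/2$, then $\tk_j^2\le4R^{4\sqrt L}\le\Lambda$. If $j\le m/2$, then $|A_j|\ge L^{-2}$, so $\tk_j^2\le4L^4\tk_l$.

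By Bernstein's inequality $|\nabla\kappa_l|\le2LM_1R_1^2\le N_2$, and so $\tk_l(x-y)\le(1+N_2|y|)\tk_l(x)$. For $l\ge2$ the kernel of $Q_l$ has bounded integral against $1+N_2|y|$. Thus $|\varphi|\le\tk_l$ implies $|Q_l\varphi|\lesssim\tk_l$.

Let $\rho_l=\delta\Lambda^{2(m-l)}$, so that $\rho_l\le\delta^{1/2}$. We show by downward induction that
$$|\phi_l-\Phi_l|\le\rho_l\tk_l\qquad(2\le l\le m).$$
If this holds for all $j>l$, then $|\phi_j^2-\Phi_j^2|\le5a^2\rho_j\tk_j^2$ for those $j$. By \eqref{c1} and \eqref{comp},
$$|\phi_l-\Phi_l|\le C\delta+Cma^2\Lambda\rho_{l+1}\tk_l\le\rho_l\tk_l.$$
For $l=1$ we use instead that $Q_1$ is bounded on $L^2$, and get $\|\phi_1-\Phi_1\|_{L^2}\le\rho_1\Theta^{1/2}$. Also $\|\Phi_1\|_{L^2}\le3a^2\Theta^{1/2}$, and $\tk_j\le\Lambda^2\tk_1$ for all $j$ by \eqref{comp}. We conclude that
\begin{equation}\label{L1}
\sum_{j=1}^m\|\phi_j^2-\Phi_j^2\|_{L^1}\le Cma^2\Lambda^4\delta^{1/2}\Theta\le\delta^{1/3}\Theta.
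\end{equation}

\medskip\noindent{\bf Step 3: the variance of $\kappa_1$.}
Consider the set of $z$ such that $\xi_{(r)}\cos(6^rz)\ge\frac12|\xi_{(r)}|$ for all $2^{m/2+1}\le r<L$. The $r$-th condition holds on periodically repeated intervals of length $\frac{2\pi}36^{-r}$. Each of them spans two periods of the next condition, and so contains one of its intervals. The set therefore has normalized measure at least $6^{-L}$.

On this set $|A_l|\ge b\,16^{l-m}$ for all $l<m$, where $b=c_2\lambda/2$. Iterating $\kappa_{l-1}\ge\frac12|A_l|^2\kappa_l^2$ and using $\sum_{l<m}2^l(m-l)\le2L$, we find there
$$\kappa_1^2\ge2^{-L}\prod_{l=2}^{m-1}|A_l|^{2^l}\ge\big(2^{-9}\sqrt b\,\big)^L\ge12^L,$$
where we fix $\lambda$ so that the last inequality holds. Hence $\Theta\ge2^L$.

On the other hand, $\sum_{l<m}|A_l|^2$ has mean at most $a^2/L$. So it is at most $1$ on a set of measure at least $\frac34$, and on that set $\kappa_l\le1$ for all $l$ by induction. By Cauchy-Schwarz $\langle\kappa_1\rangle\le1+\frac12\|\kappa_1\|_{L^2}$. For large $m$ this gives
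\begin{equation}\label{var}
\big\langle(\kappa_1-\langle\kappa_1\rangle)^2\big\rangle\ge\Theta/2.
\end{equation}

\medskip\noindent{\bf Step 4: the lowest level.}
Define $\Psi$, with spectrum in $\Gamma_0$, by
$$\hat\Psi(k)=\frac14\sum_{j=1}^m\sin\big(2(\vartheta_j-\arg k)\big)\widehat{\Phi_j^2}(k).$$
By Step 1, the only frequencies of $\Psi$ are $(\pm1,0)$ and $(\pm2,0)$, and only $j=1$ contributes to the latter. By \eqref{var},
$$\hat\Psi(2,0)=\tfrac14A_0^2A_1^2\big\langle(\kappa_1-\langle\kappa_1\rangle)^2\big\rangle\ge\tfrac18L^{-8}\Theta.$$
We use \eqref{c2} and \eqref{L1} for $|k|\le L^2$, and \eqref{c3} for the other frequencies. This gives
$$\sum_k|k|^2|\psi_k(t')-\hat\Psi(k)|\lesssim L^8(\delta^{1/3}\Theta+L)+L^4e^{-L^2/m}R^L+m^2=o(L^{-8}\Theta).$$
Consequently, for large $m$,
$$\|u(t')\|_{L^2}\ge2\cdot2^{L/2},\qquad\|\nabla u(t')\|_{L^2}^2\le5\|u(t')\|_{L^2}^2.$$

On $\T^2$ the quotient $\|\nabla u\|_{L^2}^2/\|u\|_{L^2}^2$ is non-increasing in time (cf.\ \cite{CFKM}). This follows from
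$$\tfrac d{dt}\|u\|_{L^2}^2=-2\|\nabla u\|_{L^2}^2,\qquad\tfrac d{dt}\|\nabla u\|_{L^2}^2=-2\|\Delta u\|_{L^2}^2,\qquad\|\nabla u\|_{L^2}^2\le\|u\|_{L^2}\|\Delta u\|_{L^2}.$$
So the quotient is at most $5$ for $t\ge t'$, and $\|u(t)\|_{L^2}\ge e^{-5t}\|u(t')\|_{L^2}$. Moreover the modes with $|k|^2\ge10$ carry at most half of the energy. Since $t'\le1/m$, the proposition follows.
\end{proof}

\section{Proof of the main theorems}\label{s9}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Choose $c_*$ so small that Proposition \ref{exist} applies with $K=c_*$ and that $C_0c_*+2C_0c_*^2\le\eta_*$. That proposition gives (a) and (c). By Proposition \ref{prob} and Fatou's lemma, $\|g\|_{G_{T_0}}\le\eta_*$. So Proposition \ref{uniq} shows that all subsequential limits agree on $(0,T_0]$, which is (b). If $d=2$, the same proposition gives the uniqueness in Theorem \ref{T2}. Convergence for $t>T_0$ follows from (b) and the continuous dependence of 2d solutions on their data in $L^2$.
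\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
It suffices to treat $d=2$. Indeed, a smooth 2d solution is a smooth 3d solution independent of $x_3$, and is then the only Leray-Hopf solution with its datum.

Choose large even integers $m_1<m_2<\cdots$ such that $m_{i+1}$ exceeds the lengths of all frequencies in \eqref{block} for $m=m_i$. Let $L_i=2^{m_i}$, and let $B_i$ be the function \eqref{block} for $m=m_i$ with every $\xi_{(r)}$ replaced by $1$. We set
$$f=\sum_i\nabla^\perp B_i.$$
The $i$-th term is a single dyadic block $\Delta_{j_i}f$. By \eqref{size},
\begin{equation}\label{fsize}
\|\Delta_{j_i}f\|_{H^{-1}}^2\le\frac{2\lambda^2}{L_i},\qquad L_i\le j_i\lesssim L_i\log R.
\end{equation}
So $f\in H^{-1}$ and $\KK(f)\lesssim\lambda\sqrt{\log R}$.

The function $U_i=\sum_{i'<i}B_{i'}^\omega$ has frequencies in $0<|k|\le m_i$, and $\mathbf E\|U_i\|_A\lesssim\lambda m_i$. By the Borel-Cantelli lemma, almost surely both \eqref{event} and $\|U_i\|_A\le L_i$ hold for all large $i$. For large $j$, the truncation $\Pi_{2^j}f^\omega$ equals $\nabla^\perp(U_i+B_i^\omega)$ for some $i=i(j)$, and $i(j)\to\infty$. Proposition \ref{growth} gives $\|\Pi_3u_{2^j}(t)\|_{L^2}\ge2^{L_i/2}e^{-5t}$ for $t\ge1/m_i$, which proves the theorem.
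\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The condition on $f$ is equivalent to $\sum_jj^\gamma\|\Delta_jf\|_{H^{-1}}^2<\infty$. For $\gamma\ge1$ it implies $\KK(f)=0$, and Theorem \ref{T1} applies. For $\gamma<1$ it is satisfied by the datum of Theorem \ref{T3}, because of \eqref{fsize}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P4}]
Let
$$f=\nabla^\perp\sum_{j\ge1}j2^{-j}\big(\cos(4^jx_1)+\cos(2\cdot4^jx_2)\big),$$
extended independently of $x_3$ if $d=3$. Then $f\in H^{-\alpha}$ for all $\alpha>\frac12$, and almost surely $\|g(t)\|_{L^2}\le C_\omega t^{-3/8}$. Suppose that $w=u-g$ is bounded in $L^2$ near $t=0$. Then $u\otimes u$ is integrable and $w=\DD(u\otimes u)$.

Put $p=(4^j,0)$ and $q=(0,2\cdot4^j)$, and consider the Fourier coefficient of $w$ at frequency $p+q$ and time $t=16^{-j}$. The terms of $u\otimes u$ that contain $w$ contribute $O(4^jt^{5/8})=o(1)$. In $g\otimes g$ only the modes $p$ and $q$ contribute, and $\beta(p,q)=\frac35 16^j$. By \eqref{psi} their contribution has modulus $c\,j^2|\xi_p\xi_q|$ with an absolute $c>0$. By \eqref{nd} and independence, this is almost surely unbounded in $j$, which is a contradiction.
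\end{proof}

\begin{thebibliography}{99}
\bibitem{Bou} J. Bourgain, \emph{Invariant measures for the 2D-defocusing nonlinear Schr\"odinger equation}, Comm. Math. Phys. 176 (1996).
\bibitem{BP} J. Bourgain and N. Pavlovi\'c, \emph{Ill-posedness of the Navier-Stokes equations in a critical space in 3D}, J. Funct. Anal. 255 (2008).
\bibitem{BT} N. Burq and N. Tzvetkov, \emph{Random data Cauchy theory for supercritical wave equations I: local theory}, Invent. Math. 173 (2008).
\bibitem{CGP} J.-Y. Chemin, I. Gallagher and M. Paicu, \emph{Global regularity for some classes of large solutions to the Navier-Stokes equations}, Ann. of Math. 173 (2011).
\bibitem{CDP} A. Cheskidov, M. Dai and S. Palasek, \emph{Instantaneous Type I blow-up and non-uniqueness of smooth solutions of the Navier-Stokes equations}, arXiv:2511.09556.
\bibitem{CH} A. Cheskidov and H. Hou, \emph{Global existence of smooth solutions to the Navier-Stokes equations for initial data with infinite energy}, arXiv:2610.18797.
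\bibitem{Ch} I. Chevyrev, \emph{Norm inflation for a non-linear heat equation with Gaussian initial conditions}, arXiv:2205.14350.
\bibitem{CM} I. Chevyrev and H. Mirsajjadi, \emph{Local well-posedness of subcritical non-linear heat equations with Gaussian initial data}, arXiv:2410.11638.
\bibitem{CP} M. P. Coiculescu and S. Palasek, \emph{Non-uniqueness of smooth solutions of the Navier-Stokes equations from critical data}, arXiv:2503.14699.
\bibitem{CF} P. Constantin and C. Foias, \emph{Navier-Stokes Equations}, University of Chicago Press, 1988.
\bibitem{CFKM} P. Constantin, C. Foias, I. Kukavica and A. Majda, \emph{Dirichlet quotients and 2D periodic Navier-Stokes equations}, J. Math. Pures Appl. 76 (1997).
\bibitem{PG} V. de la Pe\~na and E. Gin\'e, \emph{Decoupling: From Dependence to Independence}, Springer, 1999.
\bibitem{DC} C. Deng and S. Cui, \emph{Random-data Cauchy problem for the periodic Navier-Stokes equations with initial data in negative-order Sobolev spaces}, arXiv:1103.6170.
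\bibitem{DZ} L. Du and T. Zhang, \emph{Almost sure existence of global weak solutions for incompressible MHD equations in negative-order Sobolev space}, J. Differential Equations 263 (2017).
\bibitem{KT} H. Koch and D. Tataru, \emph{Well-posedness for the Navier-Stokes equations}, Adv. Math. 157 (2001).
\bibitem{LT} M. Ledoux and M. Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.
\bibitem{LL} Z. Lei and F. Lin, \emph{Global mild solutions of Navier-Stokes equations}, Comm. Pure Appl. Math. 64 (2011).
\bibitem{LW} Y.-X. Lin and Y.-G. Wang, \emph{Almost sure existence of global weak solutions for incompressible generalized Navier-Stokes equations}, arXiv:2502.15273.
\bibitem{NPS} A. R. Nahmod, N. Pavlovi\'c and G. Staffilani, \emph{Almost sure existence of global weak solutions for supercritical Navier-Stokes equations}, SIAM J. Math. Anal. 45 (2013); arXiv:1204.5444.
\bibitem{Pa} S. Palasek, \emph{Arbitrary norm growth in the 3D Navier-Stokes equations}, arXiv:2509.18595.
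\bibitem{St} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.
\bibitem{WW} J. Wang and K. Wang, \emph{Almost sure existence of global weak solutions to the 3D incompressible Navier-Stokes equation}, arXiv:1610.09747.
\end{thebibliography}

\end{document}
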